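\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}

\title{Rich lines in cutting blocking sets\\ and the length of minimal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
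We prove that a minimal linear code of dimension $k\geq 3$ over a prime field $\F_p$ has length at least $(1+c)p(k-1)$, where $c>0$ is an absolute constant. Over an arbitrary field with $q=p^h$ elements, and for $k$ large, we obtain the lower bound
$$\Big(1+c\max\Big\{\frac1h,\frac{\log\log q}{\log q}\Big\}\Big)qk.$$
The previous asymptotic lower bounds had the form $(q+O(1))k$. The proof combines the geometry of cutting blocking sets with an estimate for the weight enumerator at complex arguments. We also give a construction showing that the dependence on the field cannot be removed using only the properties of cutting blocking sets on which the proof relies.
\end{abstract}

\section{Introduction}

A linear code $\C\subseteq\Fq^n$ is \emph{minimal} if the supports of two linearly independent codewords are never contained in one another. Minimal codewords and minimal codes arise in secret sharing and in decoding \cite{massey,AB}. A basic parameter of the subject is the least length $m(k,q)$ of a minimal code of dimension $k$ over $\Fq$, whose growth in $k$ determines the best asymptotic rate of these codes.

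Alfarano, Borello and Neri \cite{ABN}, and independently Tang, Qiu, Liao and Zhou \cite{tang}, identified minimal codes with the \emph{cutting blocking sets} of \cite{BB}, which had appeared earlier as \emph{strong blocking sets} in \cite{DGMP}. It was shown in \cite{ABN} that minimal codes are asymptotically good and that
$$m(k,q)\geq q(k-1)+1,$$
so that their asymptotic rate is at most $1/q$. Alfarano, Borello, Neri and Ravagnani \cite{ABNR} raised the bound to $(q+1)(k-1)$. Using the linear programming bound for codes, Bishnoi, D'haeseleer, Gijswijt and Potukuchi \cite{BDGP} and Scotti \cite{scotti} independently improved it for large $k$. In the form given in \cite{scotti}, the result is
\begin{equation}\label{eq:scotti}
\liminf_{k\to\infty}\frac{m(k,q)}{k}\geq q+a(q),\qquad\text{where } 1.52<a(q)\leq\sqrt2+\tfrac12 .
\end{equation}
To our knowledge, nothing beyond $q+O(1)$ has been proved since.

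In the other direction, random choices of lines give $m(k,q)\leq 2(q+1)k$, with small further savings \cite{HN,BDGP,outer}. Explicit constructions of length $O(qk)$ were found by Alon, Bishnoi, Das and Neri \cite{ABDN}; see \cite{BK,chen} for recent constructions and accounts of the known bounds. For large $q$, the ratio $m(k,q)/(qk)$ was therefore only known to lie between $1-o(1)$ and $2+o(1)$, and the constant $1$ is the one given by double counting.

Here we show that over prime fields this constant is not the right one. There is an absolute constant $c>0$ such that
\begin{equation}\label{eq:introprime}
m(k,p)\geq(1+c)\,p(k-1)\qquad\text{for every prime $p$ and every $k\geq3$}
\end{equation}
(Theorem \ref{thm:prime}). For an arbitrary prime power $q=p^h$, define $\tau(q)\geq 1$ by
$$\frac1{\tau(q)}=\max\Big\{\frac1h,\ \frac{\log\log q}{\log q}\Big\}.$$
Our main result, Theorem \ref{thm:main}, is that
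\begin{equation}\label{eq:intromain}
m(k,q)\geq\Big(1+\frac{c}{\tau(q)}\Big)qk\qquad\text{for every $q$ and every $k\geq\tau(q)/c$}.
\end{equation}
Thus the bounded term $a(q)$ in \eqref{eq:scotti} can be replaced by $q^{1-o(1)}$ for all fields, and by a constant multiple of $q$ when $h$ is bounded. Our constant $c$ is very small, and we do not improve \eqref{eq:scotti} for small $q$.

The idea is the following. Every hyperplane contains at least $k-1$ points of a cutting blocking set. If the set has only about $qk$ points, this is almost the average, so the number of points on a random hyperplane has almost no lower tail. We show that this is possible only if some projection of the set has many lines with many points. These lines gather in clusters of about $q$ points, and a positive proportion of each cluster lies in a subspace of dimension $O(\tau(q))$. A hyperplane through many of these subspaces gives a codeword whose weight is too small for a minimal code. The factor $1/h$ comes from Lewko's recent Szemer\'edi--Trotter theorem in positive characteristic \cite{lewko}. The factor $\log\log q/\log q$ does not need it.

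Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:lean} we isolate the properties of small cutting blocking sets that are used later. Section \ref{sec:rich} is about point sets with many rich lines. The bounds \eqref{eq:introprime} and \eqref{eq:intromain} are proved in Section \ref{sec:bounds}. Section \ref{sec:construction} contains a construction that shows the limit of the method, and Section \ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q=p^h$ with $p$ prime, $\tau=\tau(q)$, and logarithms are natural.

\subsection{Minimal codes and cutting blocking sets}

Let $V=\Fq^k$. We identify the flats of $PG(k-1,q)$ with the subspaces of $V$. The \emph{rank} $\rk U$ of a subspace $U$ is its vector space dimension, so points, lines and planes have rank $1$, $2$ and $3$. The \emph{projection from $U$} sends a point $P\notin U$ to the point $(U+P)/U$ of the projective space of $V/U$.

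A set $\M\subseteq PG(k-1,q)$ is a \emph{cutting blocking set} if $\M\cap H$ spans $H$ for every hyperplane $H$. A code is minimal if and only if the nonzero columns of a generator matrix represent a cutting blocking set \cite{ABN,tang}. Hence $m(k,q)$ is the least size of such a set in $PG(k-1,q)$. We need the following bounds on the minimum distance and on the length, which we state geometrically.

\begin{theorem}[{\cite[Theorems 2.8 and 2.14]{ABNR}}]\label{thm:known}
Let $k\geq2$ and let $\M$ be a cutting blocking set in $PG(k-1,q)$. Then $|\M\setminus H|\geq(q-1)(k-1)+1$ for every hyperplane $H$, and $|\M|\geq(q+1)(k-1)$.
\end{theorem}

\subsection{Incidences}

The next theorem is due to Lewko. Over prime fields, a bound of the same order was obtained independently by Miao and Xie \cite{MX}.

\begin{theorem}[{\cite[Theorem 1]{lewko}}]\label{thm:lewko}
In the affine plane over a field of characteristic $p>0$, the number of incidences between $M$ points and $L$ lines is at most $3(ML)^{2/3}+M+L+2ML/p$.
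\end{theorem}

The same bound holds in the projective plane, because over an extension field there is a line that misses all the given points.

\subsection{Tools from probability and analysis}

A \emph{$\rho$-random subset} $W$ of a finite set $\Omega$ contains each element independently with probability $\rho$. For a real function $\varphi$ on the subsets of $\Omega$, differentiation gives the Margulis--Russo formula \cite{russo}:
\begin{equation}\label{eq:russo}
\rho\,\frac{d}{d\rho}\,\E\,\varphi(W)=\E\sum_{v\in W}\big(\varphi(W)-\varphi(W\setminus\{v\})\big).
\end{equation}
If adding one element changes $\varphi$ by at most $b$, then McDiarmid's inequality \cite{mcdiarmid} states that, for $u>0$,
\begin{equation}\label{eq:mcd}
\Pr\big(\varphi(W)\geq\E\,\varphi(W)+u\big)\leq\exp\big(-2u^2/(b^2|\Omega|)\big).
\end{equation}

Put $\omega=e^{2\pi i/3}$ and $\Sigma=\{re^{i\phi}\mid 0\leq r\leq1,\ 2\pi/3\leq\phi\leq4\pi/3\}$. Note that $|1+\omega|=1$, and that $|1+s|\leq1$ for $s\in\Sigma$. The following is a case of the two-constants theorem \cite[Section 4.3]{ransford}, where $\kappa$ is the harmonic measure at $-1/2$ of the segment in the statement.

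\begin{lemma}\label{lem:twoconst}
There is an absolute constant $\kappa>0$ with the following property. If a polynomial $G$ satisfies $|G|\leq1$ on $\Sigma$ and $|G|\leq b\leq 1$ on $\{r\omega\mid 1/2\leq r\leq1\}$, then $|G(-1/2)|\leq b^{\kappa}$.
\end{lemma}

\section{Cutting blocking sets and lean sets}\label{sec:lean}

For a set of points $A$ and a subspace $U$, let
$$K_A(U):=\{P\in A\mid P\in U,\text{ or } P\in U+Q\text{ for some }Q\in A\setminus\{P\}\}.$$
These are the points of $A$ that disappear, or collide with another point of $A$, under the projection from $U$. The set $K_A(U)$ increases with both $A$ and $U$. For a set of points $T$ we put $K_A(T):=K_A(\langle T\rangle)$. When $A=\M$, we omit the subscript.

\begin{definition}
Let $0<\eps\leq1$. A set $\M\subseteq PG(k-1,q)$ is \emph{$\eps$-lean} if
\begin{itemize}
\item[(L1)] $|\M|\leq(1+\eps)qk$;
\item[(L2)] $k-1\leq|\M\cap H|\leq3\eps qk$ for every hyperplane $H$;
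\item[(L3)] $|K(U)|\leq2q\rk U+4\eps qk$ for every subspace $U$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:lean}
Let $k\geq 2$ and $\max\{1/q,1/k\}\leq\eps\leq1$. Every cutting blocking set $\M\subseteq PG(k-1,q)$ of size $n\leq(1+\eps)qk$ is $\eps$-lean.
\end{proposition}

\begin{proof}
A hyperplane is spanned by points of $\M$, so it contains at least $k-1$ of them. By Theorem \ref{thm:known}, it contains at most $n-(q-1)(k-1)\leq\eps qk+q+k\leq3\eps qk$.

Let $U$ have rank $r$, and let $n_U$ be the size of the projection of $\M\setminus U$ from $U$. If $r\leq k-2$, this projection is a cutting blocking set in $PG(k-r-1,q)$, so $n_U\geq q(k-r-1)$. For larger $r$ this inequality is trivial. A fibre with $j\geq2$ points contributes $j$ to $|K(U)|$ and $j-1$ to $n-n_U$, and a point of $\M\cap U$ contributes $1$ to both. Therefore
$$|K(U)|\leq2(n-n_U)\leq2(qr+q+\eps qk)\leq2qr+4\eps qk.\qedhere$$
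\end{proof}

\section{Point sets with many rich lines}\label{sec:rich}

In this section $B$ and $Y$ are nonempty sets of points in a projective space over $\Fq$. A line is \emph{$\lambda$-rich} for $B$ if it contains at least $\lambda$ points of $B$. An ordered pair of distinct points of $B$ is \emph{$\lambda$-rich} if it spans such a line. We write $\pi_\lambda(B)$ for the number of these pairs.

The first lemma is Beck's dyadic argument \cite{beck}, applied to Theorem \ref{thm:lewko}.

\begin{lemma}\label{lem:beck}
Let $B$ consist of $M$ coplanar points, let $\lambda\geq2+4M/p$ and let $\mu>0$. Then, with $C_1=2^{14}$,
$$\sum_{\ell\,:\ \lambda\leq|\ell\cap B|\leq\mu}|\ell\cap B|^2\leq C_1\Big(\frac{M^2}{\lambda}+M\mu\Big).$$
\end{lemma}

\begin{proof}
For $j\geq\lambda$, let $L_j$ be the number of $j$-rich lines. Theorem \ref{thm:lewko} gives $jL_j/2\leq3(ML_j)^{2/3}+M$, so $L_j\leq12^3M^2/j^3+4M/j$. The lines with $j\leq|\ell\cap B|<2j$ contribute at most $4j^2L_j$. Summing over $j=2^i\lambda\leq\mu$ proves the bound.
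\end{proof}

The second lemma is a variant of the doubling argument behind the exponential lower bound for linear $2$-query locally decodable codes \cite{GKST,DS}.

\begin{lemma}\label{lem:growth}
Let $|B|=N$, $j\geq1$, $0<\delta\leq1$ and $L\geq16/\delta^2$. Suppose that for at least $\delta N^{j+1}$ tuples $(w_1,\dots,w_j,x)\in B^{j+1}$, the set $\langle w_1,\dots,w_j,x\rangle\setminus\langle w_1,\dots,w_j\rangle$ contains at least $L$ points of $B$. Then some subspace of rank at most $j\big(1+\frac{8\log N}{\delta\log L}\big)$ contains at least $\delta N/(2j+2)$ points of $B$.
\end{lemma}

\begin{proof}
A subspace $U$ partitions $B$ into \emph{$U$-classes}, where $x$ and $y$ are in the same class if $U+x=U+y$. Enlarging $U$ makes the partition coarser. Let $\Phi(U)\in[0,\log N]$ be the average, over $x\in B$, of the logarithm of the size of the class of $x$.

Suppose that every subspace of rank at most $\rk U+j$ contains fewer than $\delta N/(2j+2)$ points of $B$. Then at most $\delta N^{j+1}/2$ tuples are linearly dependent modulo $U$. So we can fix $\Lambda=\langle w_1,\dots,w_j\rangle$ for which at least $\delta N/2$ points $x\in B$ are \emph{good}, meaning that $w_1,\dots,w_j,x$ are independent modulo $U$ and that $B_x:=B\cap((\Lambda+x)\setminus\Lambda)$ has at least $L$ points.

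The set $B_x$ lies in the $(U+\Lambda)$-class of $x$. If $x\neq y$ are good points of the same $U$-class, then $B_x\cap B_y=\emptyset$. Indeed, otherwise $\Lambda+x$ would contain the line $\langle x,y\rangle$, which meets $U$. Hence a $U$-class in which the proportion of good points is at least $\delta/4$ lies in a $(U+\Lambda)$-class that is larger by a factor of at least $\delta L/4\geq\sqrt L$. Such $U$-classes cover at least $\delta N/4$ points, so
$$\Phi(U+\Lambda)\geq\Phi(U)+\frac\delta8\log L.$$
Starting from $U=0$, this step can be made at most $8\log N/(\delta\log L)$ times, and each step raises the rank by $j$. When it can no longer be made, the required subspace exists.
\end{proof}

We combine the two lemmas into a theorem of Sylvester--Gallai type. For $3$-rich lines over $\F_p$, a related dimension bound $\mathrm{poly}(p/\delta)+O(\delta^{-1}\log_pN)$ was proved in \cite{BDSS}. For us it is essential that no term grows with $p$.

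\begin{proposition}\label{prop:SG}
For every $\delta\in(0,1]$ there are constants $\lambda_1$ and $C$, depending only on $\delta$, such that the following holds. If $|B|=N$, $\lambda\geq\lambda_1$ and $\pi_\lambda(B)\geq\delta N^2$, then some subspace of rank at most
$$C\Big(1+\frac{\log N}{\log\max\{\lambda,p\}}\Big)$$
contains at least $\delta^2N/12$ points of $B$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:growth} with $j=1$ and $L=\lambda-1$ gives the statement with $\log\lambda$ in the denominator. We may therefore assume that $p>\lambda$. We may also assume that every line contains fewer than $\delta^2N/4$ points of $B$.

Call a non-collinear triple $(w,x,y)\in B^3$ a \emph{corner} if both $(w,x)$ and $(w,y)$ are $\lambda$-rich. By the Cauchy--Schwarz inequality, these two pairs are rich for at least $\delta^2N^3$ triples. At most $\delta^2N^3/4$ of them are collinear, so there are at least $3\delta^2N^3/4$ corners.

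Put $\nu=\delta^2/24$. Consider a plane that contains a corner, and let $M\geq\lambda$ be the number of points of $B$ in it. We claim that, in each of the two cases below, the corners form a proportion at most $6\nu$ of the non-collinear triples of these $M$ points.

\emph{Case 1: some line $\ell$ of the plane misses only $m<\nu M$ of the $M$ points.} There are at least $3m(M-m)(M-m-1)\geq mM^2$ non-collinear triples. A rich line other than $\ell$ contains at least two of the $m$ points off $\ell$, so at most $3m^2$ rich pairs of the plane are not contained in $\ell$. Every corner involves such a pair. Hence there are at most $6m^2M\leq6\nu\, mM^2$ corners.

\emph{Case 2: every line misses at least $\nu M$ of the points, and $M\leq p$.} There are at least $\nu M^3/2$ non-collinear triples. Call a line of the plane \emph{heavy} if it has more than $\mu:=M\lambda^{-1/3}\geq2$ points of $B$. Counting pairs gives $\sum_{\ell\text{ heavy}}|\ell\cap B|\leq2M^2/\mu$. So the number of corners whose two rich lines $\langle w,x\rangle$ and $\langle w,y\rangle$ are both heavy is at most $(2M^2/\mu)^2\leq4\lambda^{-1/3}M^3$. By Lemma \ref{lem:beck}, the number of other corners is at most $2MC_1(M^2/\lambda+M\mu)\leq4C_1\lambda^{-1/3}M^3$. This proves the claim when $\lambda_1$ is large enough.

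A non-collinear triple lies in only one plane, so the planes of Cases 1 and 2 contain at most $6\nu N^3=\delta^2N^3/4$ corners in total. Thus at least $\delta^2N^3/2$ triples span a plane in which every line misses at least $\nu p$ points of $B$. Since $p>\lambda_1$, we can assume that $\nu p\geq\max\{\sqrt p,64/\delta^4\}$. Lemma \ref{lem:growth}, with $j=2$, $L=\nu p$ and $\delta^2/2$ in place of $\delta$, completes the proof.
\end{proof}

From now on we fix
$$\eta:=10^{-10}.$$
In our application, a point forms rich pairs with only about $q$ of the roughly $qk$ other points. The next corollary deals with this sparse situation.

\begin{corollary}\label{cor:cluster}
There are absolute constants $\lambda_0,C_2\geq3$ and $\beta\in(0,1]$ such that the following holds for $\lambda\geq\lambda_0\sqrt\tau$. For $v\in Y$, let $N(v)$ be the set of points that form a $\lambda$-rich pair of $Y$ with $v$. Suppose that $\pi_\lambda(Y)\geq\eta q|Y|$, and that
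\begin{equation}\label{eq:nbhd}
\Big|\bigcup_{v\in\ell\cap Y}N(v)\Big|\leq8q\qquad\text{for every line }\ell.
\end{equation}
Then some subspace of rank at most $C_2\tau$ contains at least $\beta q$ points of $Y$.
\end{corollary}

\begin{proof}
Below, $\ell$ runs over the $\lambda$-rich lines of $Y$. Put $\Pi=\pi_\lambda(Y)$, $y_\ell=|\ell\cap Y|$ and
$$s_\ell=\sum_{v\in\ell\cap Y}|N(v)|=\sum_{w\in Y}|\ell\cap N(w)|.$$
By \eqref{eq:nbhd}, the last sum has at most $8q$ nonzero terms. We have $\sum_\ell y_\ell^2\leq2\Pi$ and
$$\sum_\ell y_\ell s_\ell\geq\sum_{v\in Y}|N(v)|^2\geq\frac{\Pi^2}{|Y|}\geq\eta q\Pi.$$
Two applications of the Cauchy--Schwarz inequality give
$$\sum_{w\in Y}\sum_\ell|\ell\cap N(w)|^2\geq\frac1{8q}\sum_\ell s_\ell^2\geq\frac1{8q}\cdot\frac{(\eta q\Pi)^2}{2\Pi}=\frac{\eta^2q\Pi}{16}.$$
The terms with $|\ell\cap N(w)|<\eta y_\ell/32$ contribute at most $8q(\eta/32)^2\cdot2\Pi=\eta^2q\Pi/64$. The other terms therefore contribute at least $\eta^2q\Pi/32\geq\eta^3q^2|Y|/32$.

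Put $\lambda'=\eta\lambda/32$. For $\lambda_0$ large we have $\lambda'\geq2$, and so there is $w\in Y$ such that $B=N(w)$ satisfies $\pi_{\lambda'}(B)\geq\eta^3q^2/64$. Together with \eqref{eq:nbhd}, this gives $\eta^{3/2}q/8\leq|B|\leq8q$. For $\lambda_0$ large, Proposition \ref{prop:SG} applies to $B$ and $\lambda'$ with $\delta=\eta^3/2^{12}$, and $\lambda'\geq\sqrt\tau$. It remains to check that
$$\log\max\{\sqrt\tau,p\}\geq\frac{\log q}{4\tau}.$$
If $\tau=h$, then $\log p=(\log q)/\tau$. Otherwise $\tau=\log q/\log\log q\geq\sqrt{\log q}$, and so $\log\sqrt\tau\geq\frac14\log\log q=(\log q)/(4\tau)$.
\end{proof}

\section{Bounds on the length of minimal codes}\label{sec:bounds}

Our bounds rest on the following theorem, which we prove in Subsections \ref{sub:proj}--\ref{sub:enum}.

\begin{theorem}\label{thm:nolean}
There are absolute constants $c_0\in(0,1]$ and $q_0$ such that, if $q\geq q_0$, $\eps=c_0/\tau(q)$ and $k\geq1/\eps$, then $PG(k-1,q)$ contains no $\eps$-lean set.
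\end{theorem}

We first fix the parameters. Take $\lambda_0,C_2,\beta$ from Corollary \ref{cor:cluster}, enlarging $\lambda_0$ so that $\eta/(4\lambda_0)<\kappa$. Put
$$\lambda=\lambda_0\sqrt\tau,\qquad\theta_0=\frac{\eta}{4\lambda},\qquad c_0=\min\Big\{\frac{\eta^2}{6400\lambda_0^2},\ \frac{\beta}{16C_2}\Big\}.$$
Since $\tau\leq\log_2q$, we can choose $q_0\geq 3$ so that, for all $q\geq q_0$,
\begin{equation}\label{eq:param}
\theta_0<\kappa,\qquad\frac1q\leq\eps\leq\frac{\theta_0^2}{400},\qquad(\theta_0/2)^6q\geq10^3\log q.
\end{equation}
Suppose, for a contradiction, that $\M$ is an $\eps$-lean set of size $n$. For $f\in V^*$ and $A\subseteq\M$, let $Z_A(f)$ be the number of points of $A$ on which $f$ vanishes, and put $Z=Z_\M$. We take $f$ uniformly at random in $V^*$, including $f=0$. Then $\E Z=n/q$, and $Z\geq k-1$ always. In particular,
\begin{equation}\label{eq:n}
q(k-1)\leq n\leq(1+\eps)qk.
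\end{equation}

\subsection{Projections of a lean set}\label{sub:proj}

\begin{lemma}\label{lem:local}
For every subspace $U$ of rank $r$ there is a partition $\M=X(U)\cup Y(U)$, with $K(U)\subseteq X(U)$, such that
\begin{itemize}
\item[(a)] $|X(U)|\leq16q(r+\eps k)$;
\item[(b)] $|K(U+Q)\cap Y(U)|\leq4q$ for every $Q\in\M$;
\item[(c)] the projection of $Y(U)$ from $U$ has at most $\eta qn$ pairs that are $\lambda$-rich.
\end{itemize}
\end{lemma}

\begin{proof}
If $r>k/8$, take $X(U)=\M$. Otherwise, choose $U'\supseteq U$ that maximizes $|K(U')|-4q\rk U'$. Comparing $U'$ with $U$ and using (L3), we get
$$\rk U'\leq2r+2\eps k\leq k/2,\qquad|K(U')|\leq4qr+8\eps qk.$$
Let $Y_0=\M\setminus K(U')$. By maximality,
\begin{equation}\label{eq:max}
|K(U'+\Lambda)\cap Y_0|\leq4q\rk\Lambda\qquad\text{for every subspace }\Lambda.
\end{equation}
The projection from $U'$ is injective on $Y_0$, and we identify $Y_0$ with its image. If $v,v'\in Y_0$ span a line of $V/U'$ containing a third point of $Y_0$, then $v'\in K(U'+v)$. By \eqref{eq:max}, every subset of $Y_0$ therefore satisfies \eqref{eq:nbhd} in $V/U'$.

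As long as $\pi_\lambda(Y_i)>\eta qn$, Corollary \ref{cor:cluster} gives a subspace of $V/U'$ of rank at most $C_2\tau$ containing at least $\beta q$ points of $Y_i$. Remove these points to obtain $Y_{i+1}$. After $t\leq4\eps k/\beta$ steps, the removed points lie in a subspace of $V$ of rank at most $k/2+tC_2\tau\leq3k/4$. By (L2) there are at most $3\eps qk$ of them, so $t\leq3\eps k/\beta$. Since $\eps k/\beta\geq1$, the process must stop after at most $3\eps k/\beta$ steps, having removed at most $3\eps qk$ points.

Let $Y(U)$ be the final set and $X(U)$ its complement. Then (a) holds, and (b) follows from \eqref{eq:max}. Finally, a pair of $Y(U)$ that is $\lambda$-rich modulo $U$ is also $\lambda$-rich modulo $U'$, which gives (c).
\end{proof}

To get rid of the lines that are not rich, we pass to a random subset. Fix $\theta\in[\theta_0/2,\theta_0]$ and put $\sigma=\theta^2k$. By \eqref{eq:param}, $\sigma\geq100\eps k\geq100$.

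For $T\subseteq A\subseteq\M$, let $X_T=A\cap X(\langle T\rangle)$, so that $K_A(T)\subseteq X_T$. Let $\mathcal E_T$ be the set of ordered pairs $(v,v')$ of distinct points of $A\setminus X_T$ such that $v\in K_A(T\cup\{v'\})$. We call $A$ \emph{typical} if, for every $T\subseteq A$,
\begin{equation}\label{eq:typical}
|A|\leq2\theta qk,\qquad|X_T|\leq16\theta q(|T|+\sigma),\qquad|\mathcal E_T|\leq6\eta q^2\sigma.
\end{equation}

\begin{lemma}\label{lem:typical}
A $\theta$-random subset $A$ of $\M$ is typical with probability at least $1-e^{-k}$.
\end{lemma}

\begin{proof}
Fix a subspace $U$ of rank $r$ spanned by points of $\M$, and let $Y=Y(U)$. By \eqref{eq:mcd} and Lemma \ref{lem:local}(a), each of the inequalities
$$|A|\leq\theta n+\theta^3qk\leq2\theta qk,\qquad|A\cap X(U)|\leq16\theta q(r+\eps k)+\theta^3qk\leq16\theta q(r+\sigma)$$
fails with probability at most $\exp(-\theta^6qk)$.

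Say that $Q\in\M\setminus U$ \emph{links} the points $v,v'\in Y$ if the projections of $v,v',Q$ from $U$ are distinct and collinear. In that case $v,v'\in K(U+Q)$, $v\in K(U+v')$ and $v'\in K(U+v)$. Let $\varphi(A)$ be the number of ordered pairs of points of $A\cap Y$ linked by some point of $A$. Since $Y\cap K(U)=\emptyset$, we have $\varphi(A)=|\mathcal E_T|$ whenever $T\subseteq A$ spans $U$.

At most $\eta qn$ pairs of $Y$ are $\lambda$-rich modulo $U$. By Lemma \ref{lem:local}(b), there are at most $n\cdot4q\cdot\lambda$ triples $(Q,v,v')$ in which $Q$ links a pair that is not rich. Hence
$$\E\,\varphi(A)\leq\theta^2\eta qn+4\theta^3\lambda qn\leq2\eta\theta^2qn.$$
Adding a point $Q$ to $A$ creates at most $8q$ counted pairs that contain $Q$, again by (b). Any other new pair $(v,v')$ is linked by $Q$ and by no point of $A$. Then $v\in K(U+Q)\cap Y$, and $v'$ is the only point of $(A\cap Y)\setminus\{v\}$ in $U+v+Q$. There are at most $4q$ such pairs. So \eqref{eq:mcd} applies with $b=12q$, and the inequality $\varphi(A)\leq3\eta\theta^2qn\leq6\eta q^2\sigma$ fails with probability at most
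$$\exp(-\eta^2\theta^4n/72)\leq\exp(-\theta^6qk/144).$$
There are at most $\sum_{j\leq k}\binom nj\leq(6q)^k$ choices of $U$. By \eqref{eq:param}, the total failure probability is at most $3(6q)^kq^{-6k}\leq e^{-k}$.
\end{proof}

\subsection{Tied sets}\label{sub:tied}

\begin{definition}
Let $A\subseteq\M$. A subset $T\subseteq A$ is \emph{tied} if $v\in K_A(T\setminus\{v\})$ for every $v\in T$.
\end{definition}

The empty set is tied, and a union of tied sets is tied. Hence every $W\subseteq A$ has a largest tied subset, which we denote by $\Gamma(W)$.

Tied sets will index the error terms in an expansion of the weight enumerator, so we need to count them. We do this by placing each one inside a random set, a device familiar from work on sunflowers \cite{ALWZ}. The expected number of points that join the tied set grows at most quadratically with the density of the random set. We show that, unless this number is very small, it would have to grow cubically.

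\begin{lemma}\label{lem:tied}
If $A$ is typical, then $\displaystyle\sum_{T\subseteq A\ \mathrm{tied}}(3/q)^{|T|}\leq7e^{\sigma/30}$.
\end{lemma}

\begin{proof}
Fix a tied set $T$, and put $D=|T|+\sigma$. For $1\leq x\leq1/\theta$, let $W$ be a $\rho$-random subset of $A\setminus T$, where $\rho=x/q\leq1/2$. For $v,v'\in A\setminus T$, write
$$\Gamma=\Gamma(T\cup W),\qquad\Gamma_v=\Gamma((T\cup W)\setminus\{v\}),\qquad\Gamma_{v,v'}=\Gamma((T\cup W)\setminus\{v,v'\}).$$
All these sets contain $T$. Let $g(x)=\E|\Gamma\setminus T|$, which is a polynomial in $x$.

\emph{Step 1: an upper bound.} If $v\in\Gamma\setminus T$, then $v\in W$ and $v\in K_A((T\cup W)\setminus\{v\})$. These two events are independent, so \eqref{eq:typical} gives
\begin{equation}\label{eq:gupper}
g(x)\leq\rho\,\E|K_A(T\cup W)|\leq16\theta x(D+2x\theta k)\leq48x^2D.
\end{equation}

\emph{Step 2: a differential inequality.} By \eqref{eq:russo},
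\begin{equation}\label{eq:deriv}
xg'(x)=\E\sum_{v\in\Gamma\setminus T}|\Gamma\setminus\Gamma_v|.
\end{equation}
We bound the number of terms that are smaller than $3$. Call $v\in W$ \emph{exceptional} if $v\in X_{\Gamma_v}$, and let $N_1$ be the number of exceptional points. Let $N_2$ be the number of ordered pairs of distinct points $v,v'\in W$ with $(v,v')\in\mathcal E_{\Gamma_{v,v'}}$. The set $\Gamma_v$ does not depend on whether $v\in W$, and it equals $\Gamma$ when $v\notin W$. The analogous statement holds for $\Gamma_{v,v'}$. Therefore
$$\E N_1\leq\frac{\rho}{1-\rho}\,\E|X_\Gamma|\leq32\theta x\,(g(x)+D),\qquad
\E N_2\leq\frac{\rho^2}{(1-\rho)^2}\,\E|\mathcal E_\Gamma|\leq24\eta x^2D.$$

Let $v\in\Gamma\setminus T$ be a non-exceptional point with $|\Gamma\setminus\Gamma_v|\leq2$. Then $v\notin K_A(\Gamma_v)$, so $\Gamma_v\cup\{v\}$ is not tied. Hence $\Gamma=\Gamma_v\cup\{v,v'\}$ for some $v'\in W\setminus(\Gamma_v\cup\{v\})$. Since $\Gamma_v\subseteq\Gamma_{v'}\subseteq\Gamma_v\cup\{v\}$, we also have
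$$\Gamma_{v'}=\Gamma_v=\Gamma_{v,v'}.$$
In particular $\Gamma\setminus\Gamma_{v'}=\{v,v'\}$, so $v'$ determines $v$. As $\Gamma$ is tied, $v\in K_A(\Gamma_v\cup\{v'\})$. Thus either $v'$ is exceptional or $(v,v')$ is counted by $N_2$.

It follows that at most $2N_1+N_2$ terms of the sum in \eqref{eq:deriv} are smaller than $3$. Using \eqref{eq:gupper}, we obtain
$$xg'(x)\geq3\big(g(x)-2\E N_1-\E N_2\big)\geq3g(x)-(10^4\theta x^3+72\eta x^2)D.$$
Equivalently, $(g(x)/x^3)'\geq-(10^4\theta/x+72\eta/x^2)D$. Integrate from $6$ to $1/\theta$, and apply \eqref{eq:gupper} at $x=1/\theta$. Since $\theta\leq\eta=10^{-10}$, this gives
\begin{equation}\label{eq:g6}
g(6)\leq216\big(48\theta+10^4\theta\log(1/\theta)+12\eta\big)D\leq D/100.
\end{equation}

\emph{Step 3: counting.} Let $a_t$ be the number of tied sets of size $t$, and put $s=\lfloor(t+\sigma)/50\rfloor$. Let $W'$ be a $(6/q)$-random subset of $A$. By \eqref{eq:g6} and Markov's inequality, for each tied set $T$ of size $t$ the event
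$$T\subseteq W'\quad\text{and}\quad|\Gamma(W')|\leq t+s$$
has probability at least $\frac12(6/q)^t$. Every tied subset of $W'$ lies in $\Gamma(W')$, so at most $\binom{t+s}{t}\leq(4/3)^t4^s$ of these events occur together. Hence $a_t(6/q)^t\leq2(4/3)^t4^s$, and
$$\sum_{t\geq0}a_t(3/q)^t\leq2\cdot4^{\sigma/50}\sum_{t\geq0}\Big(\frac23\cdot4^{1/50}\Big)^t\leq7e^{\sigma/30}.\qedhere$$
\end{proof}

\subsection{The weight enumerator}\label{sub:enum}

Since $Z\geq k-1$, the function
$$F(s):=\E_f\,(1+s)^{Z(f)-(k-1)}$$
is a polynomial, and $|F|\leq1$ on $\Sigma$. Up to normalization and a change of variable, it is the weight enumerator of the code of $\M$.

\begin{lemma}\label{lem:enum}
For every $\theta\in[\theta_0/2,\theta_0]$ we have $|F(\theta\omega)|\leq e^{-\theta^2k/10}$.
\end{lemma}

\begin{proof}
Let $A$ be a $\theta$-random subset of $\M$. Since $1+\theta\omega=(1-\theta)+\theta(1+\omega)$,
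\begin{equation}\label{eq:thin}
\E_f\,(1+\theta\omega)^{Z(f)}=\E_A\,S(A),\qquad\text{where }S(A):=\E_f\,(1+\omega)^{Z_A(f)}.
\end{equation}
We always have $|S(A)|\leq1$. To do better for typical $A$, we use the classical expansion by external activity \cite{whitney,tutte}.

Order $A$ linearly. For $T\subseteq A$, let $\Ext(T)$ be the set of points $Q\in A\setminus T$ that lie in the span of the points of $T$ preceding $Q$. If $T$ is independent, the sets $B\subseteq A$ whose greedy basis is $T$ are those with $T\subseteq B\subseteq T\cup\Ext(T)$. Hence, with $z=\omega/q$,
$$S(A)=\sum_{B\subseteq A}\omega^{|B|}q^{-\rk\langle B\rangle}=\sum_{T\subseteq A}w(T)z^{|T|},$$
where $w(T)=(1+\omega)^{|\Ext(T)|}$ if $T$ is independent, and $w(T)=0$ otherwise. Put $\widehat w(T)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}w(T')$. Then $|\widehat w(T)|\leq2^{|T|}$, and M\"obius inversion gives
\begin{equation}\label{eq:mobius}
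S(A)=(1+z)^{|A|}\sum_{T\subseteq A}\widehat w(T)\Big(\frac{z}{1+z}\Big)^{|T|}.
\end{equation}

We claim that $\widehat w(T)=0$ unless $T$ is tied. Suppose that $v\in T$ and $v\notin K_A(T\setminus\{v\})$, and let $T'\subseteq T\setminus\{v\}$. Then $v\notin K_A(T')$. In particular $v\notin\langle T'\rangle$, so $T'\cup\{v\}$ is independent if and only if $T'$ is, and $\Ext(T')\subseteq\Ext(T'\cup\{v\})$. A point $Q$ in the difference of these two sets would give $v\in\langle T'\rangle+Q$ by the exchange property, which is impossible. So $w(T'\cup\{v\})=w(T')$, and the terms of $\widehat w(T)$ cancel in pairs.

As $|2z/(1+z)|\leq3/q$, Lemma \ref{lem:tied} and \eqref{eq:mobius} show that $|S(A)|\leq7e^{\sigma/30}|1+z|^{|A|}$ for typical $A$. Moreover $|1+z|\leq1-(q-1)/(2q^2)$, so \eqref{eq:n} gives
$$\E_A|1+z|^{|A|}=\big(1-\theta+\theta|1+z|\big)^n\leq\exp\Big(-\frac\theta2(k-1)+\frac{\theta k}{2q}\Big).$$
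On the other hand, $|1+\theta\omega|^2=1-\theta+\theta^2\geq(1+\theta)^{-1}\geq e^{-\theta+\theta^2/3}$. We divide \eqref{eq:thin} by $(1+\theta\omega)^{k-1}$ and use Lemma \ref{lem:typical} to get
$$|F(\theta\omega)|\leq7\exp\Big(\frac\sigma{30}+\frac{\theta k}{2q}-\frac{\theta^2(k-1)}6\Big)+e^{-k/2}\leq9e^{-\sigma/8}\leq e^{-\sigma/10}.$$
Here we used $\theta k/(2q)\leq\sigma/200$, which follows from \eqref{eq:param}, and $\sigma\geq100$.
\end{proof}

The last step uses the principle that a bounded analytic function which is not small at one point cannot be very small along a nearby arc; compare \cite{BE}.

\begin{proof}[Proof of Theorem \ref{thm:nolean}]
Apply Lemma \ref{lem:twoconst} to $G(s)=F(\theta_0s)$. By Lemma \ref{lem:enum},
$$F(-\theta_0/2)\leq\exp(-\kappa\theta_0^2k/40).$$
Since $\E Z-(k-1)\leq\eps k+1\leq2\eps k$, Jensen's inequality gives
$$F(-\theta_0/2)\geq(1-\theta_0/2)^{2\eps k}\geq\exp(-2\eps\theta_0k).$$
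Thus $\eps\geq\kappa\theta_0/80>\theta_0^2/80$, which contradicts \eqref{eq:param}.
\end{proof}

\subsection{Length and asymptotic rate}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every prime power $q$ and every $k\geq\tau(q)/c$, every $[n,k]_q$ minimal code satisfies
$$n\geq\Big(1+\frac{c}{\tau(q)}\Big)qk.$$
\end{theorem}

\begin{proof}
Take $c=\min\{c_0,1/(2q_0+2)\}$, with $c_0$ and $q_0$ as chosen above. If $q\geq q_0$, put $\eps=c_0/\tau$. Then $\eps\geq\max\{1/q,1/k\}$. A cutting blocking set of size at most $(1+\eps)qk$ would be $\eps$-lean by Proposition \ref{prop:lean}, contradicting Theorem \ref{thm:nolean}. If $q<q_0$, then $k\geq2q+2$, and Theorem \ref{thm:known} gives $n\geq(q+1)(k-1)\geq qk+k/2\geq(1+c)qk$.
\end{proof}

\begin{corollary}
For every $q=p^h$, the asymptotic rate $R$ of a sequence of minimal codes over $\Fq$ whose lengths tend to infinity satisfies
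$$R\leq\frac1q\Big(1+c\max\Big\{\frac1h,\frac{\log\log q}{\log q}\Big\}\Big)^{-1}.$$
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} applies to the codes of dimension at least $\tau/c$, and the rates of the other codes tend to $0$.
\end{proof}

\subsection{Minimal codes over prime fields}

Over prime fields, the restriction to large dimension can be dropped. For fixed $k$ and large $p$, a gain of this kind is already implicit in the theory of multiple blocking sets \cite{ball,FSSW}. We give a short direct argument for that range.

\begin{theorem}\label{thm:prime}
There is an absolute constant $c>0$ such that, for every prime $p$ and every $k\geq3$, every $[n,k]_p$ minimal code satisfies $n\geq(1+c)p(k-1)$.
\end{theorem}

\begin{proof}
Since $\tau(p)=1$, Theorem \ref{thm:main} allows us to assume that $k\leq k_0$, for an absolute constant $k_0$. Put $t=k-1$ and $\gamma=1/(200C_1k_0^2)$. The bound $n\geq(p+1)t$ deals with any finite set of primes, so we may assume that $p$ is large in terms of $k_0$. It suffices to rule out a cutting blocking set $\M$ of size $n\leq(t+\gamma)p$.

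A uniformly random subspace $U$ of rank $k-3$ contains a given point with probability at most $p^{-3}$. If $P\in K(U)$, then $U$ meets a line that joins $P$ to another point of $\M$. Hence $\E|K(U)|\leq n^2(p+1)p^{-3}\leq2k^2$, and $U$ meets $\M$ with probability less than $1/2$. Fix $U$ disjoint from $\M$ with $|K(U)|\leq4k^2$.

Let $H$ run over the $p^2+p+1$ hyperplanes through $U$, and put $Z_H=|\M\cap H|\geq t$. Each point of $\M$ lies on $p+1$ of them, and each pair of points on at least one. So
$$\sum_H(Z_H-t)\leq2\gamma p^2,\qquad\sum_HZ_H(Z_H-1)\geq n(n-1)\geq t^2p^2.$$
Since $Z_H(Z_H-1)-t(t-1)\leq2Z_H(Z_H-t)$ and $t\geq2$, we get $\sum_HZ_H(Z_H-t)\geq3p^2/4$ for large $p$. The hyperplanes with $Z_H\leq1/(8\gamma)$ contribute at most $p^2/4$, so
$$\sum_{H\,:\ Z_H>1/(8\gamma)}Z_H^2\geq p^2/2.$$
Let $B\subseteq PG(2,p)$ be the projection of $\M$ from $U$, so that $|B|\leq kp$. For $H$ in the last sum, the line $H/U$ contains at least $Z_H-4k^2\geq Z_H/2$ points of $B$. By Theorem \ref{thm:known}, it contains at most $Z_H\leq\gamma p+t\leq2\gamma p$. Lemma \ref{lem:beck}, with $\lambda=1/(16\gamma)$ and $\mu=2\gamma p$, now gives
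$$p^2/8\leq C_1(16\gamma k^2+2\gamma k)p^2\leq0.09\,p^2,$$
a contradiction.
\end{proof}

\begin{remark}
Both hypotheses of Theorem \ref{thm:prime} are needed. We have $m(2,p)=p+1$. Two disjoint Baer subplanes give $m(3,p^2)\leq2(p^2+p+1)$, and three suitable subgeometries give $m(4,p^3)\leq3(p+1)(p^2+1)$ \cite{BCMP}.
\end{remark}

\section{Construction of lean sets}\label{sec:construction}

One would like to remove $\tau(q)$ from Theorem \ref{thm:main}. We show that it cannot be removed from Theorem \ref{thm:nolean}.

\begin{construction}\label{constr}
Let $q=s^g$, where $s$ is a prime power and $s,g\geq4$. Let $\mathcal S$ be the subgeometry $PG(g,s)$ of $PG(g,q)$. Choose linear maps $\phi_1,\dots,\phi_k:\Fq^{g+1}\to V$ independently and uniformly at random, and let $V_i$ be the image of $\phi_i$. For $q$ fixed and $k\to\infty$, with probability tending to $1$ the maps are injective and the $V_i$ pairwise meet in $0$. In that case, put $\M=\bigcup_i\phi_i(\mathcal S)$.
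\end{construction}

\begin{theorem}\label{thm:constr}
Let $\eps=2/s+2/g$. With probability tending to $1$ as $k\to\infty$, the set $\M$ of Construction \ref{constr} is $\eps$-lean.
\end{theorem}

\begin{proof}
We have $|\mathcal S|\leq(1+2/s)q\leq(1+\eps)q$, which gives (L1).

An $\F_s$-linear map $\F_s^{g+1}\to\Fq$ has a nonzero kernel. So a hyperplane that does not contain $V_i$ meets $\phi_i(\mathcal S)$ in at least one and at most $(s^g-1)/(s-1)\leq2q/s$ points. The probability that some hyperplane contains at least $2k/g$ of the $V_i$ is at most $q^k2^kq^{-2k}$, which tends to $0$. Otherwise, every hyperplane contains between $k$ and $4qk/g+2qk/s$ points of $\M$, and (L2) holds.

For $r=\rk U>k/2$, (L3) follows from (L1). Let $r\leq k/2$, and let $I$ be the set of indices $i$ such that $\phi_i(\mathcal S)$ meets $K(U)$. For each $i\in I$ there is $j(i)\neq i$ with $V_i\cap(U+V_{j(i)})\neq0$. By averaging, there is an ordering of $\{1,\dots,k\}$ in which $j(i)$ precedes $i$ for at least half of the $i\in I$.

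Fix $U$, an ordering, and a set of $a=\lceil r+\eps k/2\rceil$ indices, and expose the maps in this order. Given the earlier maps, the probability that $\phi_i$ sends a nonzero vector into $U+V_j$ for some earlier $j$ is at most $kq^{2g+2+r-k}$. There are at most $q^{r(k-r)+k}$ subspaces of rank $r$. Hence the probability that $|I|\geq2r+\eps k$ for one of them is at most
$$q^{r(k-r)+k}\,k!\,2^k\big(kq^{2g+2+r-k}\big)^a\leq q^{-\eps k^2/4+O(k\log k)}.$$
So, with probability tending to $1$, every $U$ of rank $r\leq k/2$ satisfies
$$|K(U)|\leq(2r+\eps k)(1+\eps)q\leq2qr+3\eps qk.\qedhere$$
\end{proof}

\begin{remark}
If $s=p\geq g=h$, or if $s=g$, then $\tau(q)\leq g$ and $\eps\leq4/\tau(q)$. For these two families of fields, which correspond to the two terms in the definition of $\tau(q)$, Theorem \ref{thm:nolean} is therefore optimal up to the constant. We do not claim that the sets of Construction \ref{constr} are cutting.
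\end{remark}

\section{Conclusions and open problems}\label{sec:conclusion}

Over prime fields, the counting bound $q(k-1)+1$ of \cite{ABN} is off by a constant factor in every dimension $k\geq3$. Over an arbitrary field it is off by $q^{1-o(1)}k$ in large dimension. We have not obtained a constant factor that is uniform over all fields. By Theorem \ref{thm:constr}, this would require a property of cutting blocking sets beyond (L2) and (L3), and unions of subgeometries are the natural first case to examine.

\medskip
\noindent\textbf{Problem 1.} Can a union of $(1+o(1))k$ subgeometries $PG(g,s)$ be a cutting blocking set in $PG(k-1,s^g)$, when $s$, $g$ and $k/g$ tend to infinity?

\medskip
Our argument only applies to sets whose size is very close to $qk$, and the resulting constant is far from the constant $2$ of the probabilistic upper bound.

\medskip
\noindent\textbf{Problem 2.} Does $\liminf_{k\to\infty}m(k,p)/(pk)$ tend to $2$ as the prime $p$ tends to infinity?

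\medskip
We expect the answer to Problem 1 to be negative, and we propose the following statement, which Theorem \ref{thm:main} proves when $h$ is bounded.

\begin{conjecture}
There is an absolute constant $c>0$ such that $\liminf_{k\to\infty}m(k,q)/k\geq(1+c)q$ for every prime power $q$.
\end{conjecture}

\end{document}
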